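\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\sg}{\mathfrak S}
\newcommand{\bk}{\mathbf k}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Presentations with fixed exchange numbers]{Presentations of Specht modules with fixed exchange numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each pair of adjacent columns of a Young diagram, keep only the Garnir relations that exchange a prescribed number of entries. In characteristic $0$ we decompose the resulting quotient of the space of column tabloids into irreducibles, and we determine exactly when it is the Specht module. This strengthens theorems of Friedmann, Hanlon and Wachs and of Maliakas, Metzaki and Stergiopoulou, and it corrects a converse stated by the former. For two-column shapes we solve the same problem over every field and over the integers.
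\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The Specht modules of the symmetric group $\sg_N$ have a classical presentation in which the generators are column tabloids and the relations are Garnir relations. The usual list of relations is highly redundant. This paper determines when it is enough to use a single exchange number for each pair of adjacent columns.

Let $\F$ be a field. Let $\lambda$ be a partition of $N$ with conjugate $\lambda^*=(l_1\ge\dots\ge l_r)$, so that $l_c>0$ is the length of column $c$. A \emph{Young tableau} of shape $\lambda$ is a bijective filling of the diagram of $\lambda$ by $[N]:=\{1,\dots,N\}$. Let $M^\lambda$ be the $\F\sg_N$-module generated as a vector space by these tableaux, with the rule that transposing two entries of a column changes the sign. The class $\bar t$ of a tableau $t$ is a \emph{column tabloid}. For $c\in[r-1]$ and $k\in[l_{c+1}]$, the \emph{Garnir relation} $g^t_{c,k}$ is $\bar t-\sum\bar s$. Here $s$ runs over the tableaux that arise from $t$ when the top $k$ entries of column $c+1$ trade places with some $k$ entries of column $c$, each of the two sets keeping its vertical order.

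\medskip\noindent\textbf{Example:} Let $\lambda=(3,2)$, and write a column tabloid by listing its columns. If $t$ has columns $12$, $34$ and $5$, then
\[
g^t_{1,2}=[12|34|5]-[34|12|5],\qquad g^t_{2,1}=[12|34|5]-[12|54|3]-[12|35|4].
\]

\medskip
Let $G^\lambda$ be the span of all the Garnir relations. Fulton \cite[Section 7.4]{Fu} shows that
\begin{equation}\label{fulton}
M^\lambda/G^\lambda\cong S^\lambda ,
\end{equation}
where $S^\lambda$ is the Specht module. His straightening argument has integer coefficients, so (\ref{fulton}) holds over every field and over $\Z$.

Now fix \emph{exchange numbers} $\bk=(k_1,\dots,k_{r-1})$ with $k_c\in[l_{c+1}]$, and let $G^{\lambda,\bk}$ be the span of the relations $g^t_{c,k_c}$ for all $t$ and $c$. We say that $\bk$ \emph{presents} $S^\lambda$ if $M^\lambda/G^{\lambda,\bk}\cong S^\lambda$, or equivalently if $G^{\lambda,\bk}=G^\lambda$. For the maximal choice $k_c=l_{c+1}$ we write $G^{\lambda,\max}$.

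The following is known in characteristic $0$. The choice $\bk=(1,\dots,1)$ always presents $S^\lambda$ \cite[p.~102]{Fu}. Friedmann, Hanlon, Stanley and Wachs \cite{FHSW} proved that the maximal choice does so for staircase shapes. Friedmann, Hanlon and Wachs \cite[Theorems 1.1 and 2.1]{FHW} extended this to all $\lambda$ whose columns of length greater than $1$ have distinct lengths, and they asked what happens for other exchange numbers. Maliakas, Metzaki and Stergiopoulou \cite[Theorem 1.4]{MMS} then proved that $\bk$ presents $S^\lambda$ if there is no $c$ with $k_c=l_c=l_{c+1}>1$.

These conditions look at one pair of columns at a time, and they turn out not to be necessary. Call $c$ a \emph{swap} if $k_c=l_c=l_{c+1}$; the relation $g^t_{c,k_c}$ then just interchanges two columns. A \emph{block} is the set of all columns of $\lambda$ of a given length. A block is \emph{symmetric} if it has at least two columns and $c$ is a swap whenever $c$ and $c+1$ both lie in it. Our main result is the following.

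\begin{theorem}\label{mainth}
Let $\F$ have characteristic $0$. Then $\bk$ presents $S^\lambda$ if and only if, for every symmetric block with columns of length $l>1$, the shape $\lambda$ has a column of length $l-1$ or a column of length $l+1$.
\end{theorem}

\begin{corollary}\label{maxcor}
In characteristic $0$, we have $M^\lambda/G^{\lambda,\max}\cong S^\lambda$ if and only if, for every repeated part $l>1$ of $\lambda^*$, at least one of $l-1$ and $l+1$ is a part of $\lambda^*$.
\end{corollary}

We derive Theorem~\ref{mainth} from Theorem~\ref{decompth} below, which decomposes $M^\lambda/G^{\lambda,\bk}$ into irreducibles for all $\lambda$ and $\bk$.

Corollary~\ref{maxcor} contradicts the last assertion of \cite[Theorem 2.1]{FHW}, according to which no part $l>1$ of $\lambda^*$ may be repeated. That assertion is correct for two columns. The passage to more columns in \cite{FHW} treats $G^\lambda$ as the direct sum of the subspaces belonging to the pairs of adjacent columns, but these subspaces overlap. The sufficient condition of \cite{FHW} is not affected. The smallest counterexample can be checked by hand.

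\medskip\noindent\textbf{Example:} Let $\lambda=(3,2)$, so that $\lambda^*=(2,2,1)$, and take the maximal choice $\bk=(2,1)$. Multiply each tabloid by the sign of its column reading word. Modulo the relations $g^t_{1,2}$, a basis is given by the unordered pairs of disjoint $2$-subsets of $[5]$, that is, by the $15$ edges of the Petersen graph. Each relation $g^t_{2,1}$ becomes, up to sign, the sum of the three edges at a vertex. The graph is connected and not bipartite, so the ten vertex sums are independent unless $\F$ has characteristic $2$, in which case they have rank $9$. Hence the quotient has dimension $5=\dim S^{(3,2)}$, except in characteristic $2$, where it has dimension $6$.

\medskip
As the example shows, the answer depends on the characteristic. Our second result settles the two-column case over every field. Let $1\le k\le m\le n$. For $b\in[m]$, put $a=n-m+b$ and
\begin{gather*}
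W_b=\{j\in\Z:\ \max(0,b-m+k)\le j\le\min(b,k)\},\\
D_b=\gcd_{1\le i\le b}\binom{a+i}{i},\qquad
\Delta_b=\frac1{D_b}\,\gcd_{j\in W_b}\left(1-(-1)^j\binom aj\right).
\end{gather*}
We will see that $\Delta_b$ is an integer. If $\F$ has characteristic $p>0$, let $P$ be the largest power of $p$ with $P\le b$, and let $Q$ be the largest power of $p$ dividing $a+1$ (either may be $1$). We call $b$ \emph{pointed} if $Q<P$ and $b<P+Q$. In characteristic $0$ no $b$ is pointed. We call $b$ an \emph{obstruction} for $(n,m,k)$ if
\[
\Delta_b=0\text{ in }\F,\qquad\text{or}\qquad b\text{ is pointed and }\{P-1,P\}\not\subseteq W_b .
\]

\begin{theorem}\label{twocolth}
Over any field, the exchange number $k$ presents $S^{2^m1^{n-m}}$ if and only if no $b\in[m]$ is an obstruction for $(n,m,k)$.
\end{theorem}

Simpler forms of this criterion, and the answer over $\Z$, are given in Corollary~\ref{pcor}.

The proofs in \cite{FHW,MMS} compute the action of equivariant maps on irreducible summands, and so they need characteristic $0$. The same is true of the work on symmetrized Garnir relations in \cite{BF,Fr,MMS}. We instead reduce Theorem~\ref{twocolth} to a question about designs with values in $\F$. The parameters of these designs are the extension sequences of Donkin and Geranios \cite[Section 5]{DG}, from whom we take the word ``pointed'', and the designs themselves were classified by Jolliffe (see \cite{Jo}). Lemmas~\ref{designlem} and~\ref{seqlem} are thus essentially known, and we include short proofs.

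In Section~\ref{twosec} we prove Theorem~\ref{twocolth}, and in Section~\ref{zerosec} we prove Theorem~\ref{mainth}. Section~\ref{psec} treats more than two columns in positive characteristic. There we obtain a sufficient condition and a necessary condition, but not a classification.

\section{The proof of Theorem~\ref{twocolth}: reduction to designs}\label{twosec}

We begin by dualizing, for an arbitrary shape $\lambda$. A \emph{coloring} is a map $[N]\to[r]$ that takes each value $c$ exactly $l_c$ times. Let $X^\lambda$ be the space of $\F$-valued functions on colorings. For a tableau $t$, let $\chi_t$ color each entry by its column, and let $\sgn(t)$ be the sign of the column reading word of $t$. The pairing
\[
\langle f,\bar t\,\rangle=\sgn(t)f(\chi_t)
\]
identifies $X^\lambda$ with the dual of $M^\lambda$ tensored with the sign representation. A \emph{$c$-slice} of $f\in X^\lambda$ is obtained by fixing the positions of all colors other than $c$ and $c+1$, and viewing $f$ as a function of the set of points of color $c+1$.

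Write $X(n,m)$ for the space of functions on the $m$-subsets of a ground set $\Omega$ of size $n+m$. Thus $c$-slices lie in $X(l_c,l_{c+1})$. Take variables $x_i$ for $i\in\Omega$, and put $x^J=\prod_{i\in J}x_i$ and $(1-x)^J=\prod_{i\in J}(1-x_i)$. For $f\in X(n,m)$, define a linear form $\Phi_f$ on multilinear polynomials by
\[
\Phi_f(x^J)=\sum_{B\supsetneq J}f(B).
\]
The containment is strict, so $\Phi_f(x^J)=0$ if $|J|\ge m$. We say that $f$ \emph{satisfies $R_k$} if
\[
\Phi_f\big(x^Z(1-x)^Y\big)=0\quad\text{for all disjoint }Y,Z\subseteq\Omega\text{ with }|Y|=k,\ |Z|=m-k.
\]
This is automatic unless $1\le k\le m$.

\begin{lemma}\label{duallem}
A function in $X^\lambda$ annihilates $g^t_{c,k}$ for all $t$ if and only if all its $c$-slices satisfy $R_k$. Moreover, $f\in X(n,m)$ satisfies all of $R_1,\dots,R_m$ if and only if $\Phi_f=0$.
\end{lemma}

\begin{proof}
Let $Y$ be the set of the top $k$ entries of column $c+1$ of $t$, and let $Z$ be the rest of that column. Each exchange in $g^t_{c,k}$ is a product of $k$ transpositions. So a function annihilates $g^t_{c,k}$ if and only if the $c$-slice $f$ determined by $t$ satisfies
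\[
(-1)^kf(Y\cup Z)=\sum_{B\supseteq Z,\ B\cap Y=\emptyset}f(B).
\]
By inclusion-exclusion, the right side equals
\[
\sum_{J\subseteq Y}(-1)^{|J|}\sum_{B\supseteq Z\cup J}f(B)=\Phi_f\big(x^Z(1-x)^Y\big)+(-1)^kf(Y\cup Z).
\]
This proves the first claim. The second follows by downward induction on $|Z|$, because $x^Z(1-x)^Y-x^Z$ involves only monomials of degree greater than $|Z|$.
\end{proof}

Hence $k$ fails to present $S^{2^m1^{n-m}}$ exactly when some $f\in X(n,m)$ satisfies $R_k$ and has $\Phi_f\ne0$.

We use two operations, each depending on distinct points $u,v\in\Omega$. Put $\Omega'=\Omega\setminus\{u,v\}$. For $f\in X(n,m)$, define $\partial_{uv}f\in X(n-1,m-1)$ on $\Omega'$ by
\[
\partial_{uv}f(B)=f(B\cup\{u\})-f(B\cup\{v\}).
\]
For $\gamma\in X(n-1,m-1)$ on $\Omega'$, let $\gamma\otimes\omega\in X(n,m)$ take the value $\gamma(B)$ at $B\cup\{u\}$, the value $-\gamma(B)$ at $B\cup\{v\}$, and the value $0$ at sets containing both or neither of $u,v$. Let $h$ be multilinear in the variables of $\Omega'$, and let $h'$ be multilinear in $x_u,x_v$. Checking on monomials gives
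\begin{align}
\Phi_{\partial_{uv}f}(h)&=\Phi_f\big((x_u-x_v)h\big),\label{diffeq}\\
\Phi_{\gamma\otimes\omega}(hh')&=\Phi_\gamma(h)\,\big(h'(1,0)-h'(0,1)\big).\label{prodeq}
\end{align}

\begin{lemma}\label{steplem}
If $f$ satisfies $R_k$, then $\partial_{uv}f$ satisfies $R_{k-1}$ and $R_k$. If $\gamma$ satisfies $R_{k-1}$ and $R_k$, then $\gamma\otimes\omega$ satisfies $R_k$.
\end{lemma}

\begin{proof}
The first claim follows from (\ref{diffeq}), since $x_u-x_v$ also equals $(1-x_v)-(1-x_u)$.

For the second, let $|Y|=k$ and $|Z|=m-k$, and factor $x^Z(1-x)^Y=hh'$ as in (\ref{prodeq}). If $u,v$ are both in $Y$, both in $Z$, or both outside $Y\cup Z$, then $h'(1,0)=h'(0,1)$. If exactly one of them is in $Y\cup Z$, then $\Phi_\gamma(h)=0$ by $R_{k-1}$ or $R_k$. If one is in $Y$ and the other is in $Z$, choose $w\in\Omega'\setminus(Y\cup Z)$ and write $h=x_wh+(1-x_w)h$. Then $\Phi_\gamma$ kills the first term by $R_{k-1}$ and the second by $R_k$.
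\end{proof}

Let $a\ge b\ge1$. Call $\gamma\in X(a,b)$ a \emph{design} with \emph{parameters} $y=(y_1,\dots,y_b)$ if $\Phi_\gamma(x^J)=y_{b-|J|}$ whenever $|J|<b$. On expanding $(1-x)^Y$, we see that such a design satisfies $R_j$, for $0\le j\le b$, if and only if
\[
\rho_j(y):=\sum_{i=1}^j(-1)^i\binom ji y_i=0.
\]

\begin{proposition}\label{redprop}
The exchange number $k$ fails to present $S^{2^m1^{n-m}}$ if and only if, for some $b\in[m]$, there is a design $\gamma\in X(n-m+b,b)$ with parameters $y\ne0$ such that $\rho_j(y)=0$ for all $j\in W_b$. For any such $\gamma$, the function $f=\gamma\otimes\omega^{\otimes(m-b)}$ satisfies $R_k$ and has $\Phi_f\ne0$.
\end{proposition}

\begin{proof}
Suppose $f\in X(n,m)$ satisfies $R_k$ and $\Phi_f\neq0$. Apply operators $\partial_{uv}$ to $f$ for as long as this can be done while keeping $\Phi$ nonzero. We arrive at some $\gamma\in X(n-m+b,b)$, and $b\ge1$ because $\Phi_\gamma\ne0$. Since $\Phi_{\partial_{uv}\gamma}=0$ for all $u,v$, equation (\ref{diffeq}) shows that $\Phi_\gamma(x^J)$ depends only on $|J|$. So $\gamma$ is a design. By Lemma~\ref{steplem} it satisfies $R_j$ for $k-(m-b)\le j\le k$, and $W_b$ consists of those $j$ in this range with $0\le j\le b$.

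Conversely, given $\gamma$, the function $f=\gamma\otimes\omega^{\otimes(m-b)}$ satisfies $R_k$ by Lemma~\ref{steplem}, and $\Phi_f\ne0$ by (\ref{prodeq}).
\end{proof}

It remains to find the possible parameters. We need the two-row case of James's kernel intersection theorem \cite[Corollary 17.18]{Ja}. It says that over any field, if $n\ge m$ and $f\in X(n,m)$ has $\Phi_f=0$, then $f$ is a linear combination of \emph{polytabloids}. These are the functions $1\otimes\omega^{\otimes m}$, where $1\in X(n-m,0)$ and the $m$ disjoint pairs $(u,v)$ are placed anywhere in $\Omega$. The next proof follows the method used for integral designs by Graver and Jurkat \cite{GJ} and by Wilson \cite{Wi}.

\begin{lemma}\label{designlem}
A sequence $y\in\F^b$ is the parameter sequence of a design in $X(a,b)$ if and only if
\begin{equation}\label{seqeq}
\binom{a+i+j}{j}y_i=\binom{i+j}{i}y_{i+j}\qquad\text{for all } i,j\ge1\text{ with } i+j\le b .
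\end{equation}
\end{lemma}

\begin{proof}
For necessity, fix a set $I$ of size $b-i-j$ and sum $\Phi_\gamma(x^J)$ over the sets $J\supseteq I$ of size $b-i$. There are $\binom{a+i+j}{j}$ such sets, and each $b$-set containing $I$ contains $\binom{i+j}{i}$ of them.

For sufficiency, let $0\le s<b$, and suppose that $\gamma$ satisfies $\Phi_\gamma(x^J)=y_{b-|J|}$ for $|J|<s$. Define $f(J)=y_{b-s}-\Phi_\gamma(x^J)$ on $s$-sets. The count just made, together with (\ref{seqeq}), gives $\Phi_f=0$. So $f$ is a linear combination of polytabloids. Given one of them, choose a set $C$ of $b-s$ points outside its $s$ pairs, which is possible since $a\ge s$. Let $\gamma'=1_C\otimes\omega^{\otimes s}$, formed with the same pairs, where $1_C$ is $1$ at $C$ and $0$ elsewhere. By (\ref{prodeq}), $\Phi_{\gamma'}(x^J)$ vanishes for $|J|<s$ and equals the given polytabloid for $|J|=s$. Adding a linear combination of such $\gamma'$ to $\gamma$, we obtain the required values for all $|J|\le s$. The lemma follows by induction on $s$.
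\end{proof}

The integers $\sigma_i=\binom{a+i}{i}/D_b$ satisfy (\ref{seqeq}) and have greatest common divisor $1$. They therefore give a nonzero solution $\sigma$ over every field. By the Vandermonde identity,
\begin{equation}\label{vandeq}
D_b\,\rho_j(\sigma)=\sum_{i=0}^j\binom{j}{j-i}\binom{-a-1}{i}-1=(-1)^j\binom aj-1 .
\end{equation}
In particular, $\Delta_b$ is an integer.

In characteristic $p$ we will use the identity $\binom{a+i}{i}=\frac{a+1}{i}\prod_{j=1}^{i-1}\frac{a+1+j}{j}$. It shows that
\begin{equation}\label{valeq}
\ord_p\binom{a+i}{i}=\ord_p(Q/i)\qquad\text{for }1\le i\le Q .
\end{equation}
Consequently, the largest power of $p$ dividing $D_b$ is $\max(1,Q/P)$. Note that (\ref{valeq}) remains true if we add a multiple of $pQ$ to $a$.

\begin{lemma}\label{seqlem}
If $b$ is not pointed, the solutions of (\ref{seqeq}) are the multiples of $\sigma$. If $b$ is pointed, they have the basis $\sigma,\pi$, where $\pi_P=1$ and $\pi_i=0$ for $i\ne P$.
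\end{lemma}

\begin{proof}
Let $y$ be a nonzero solution, and let $\tau$ be the least index with $y_\tau\ne0$. The equations with $i+j=\tau$ give $\binom\tau i=0$ in $\F$ for $0<i<\tau$. In characteristic $0$ this forces $\tau=1$, so the solution space has dimension $1$. In characteristic $p$ it forces $\tau$ to be a power of $p$.

Suppose $\tau<Q$. If $p\tau\le b$, then (\ref{seqeq}) gives
\[
\binom{a+p\tau}{p\tau-\tau}y_\tau=\binom{p\tau}{\tau}y_{p\tau}=0 .
\]
But $a\equiv-1\pmod{p\tau}$, so by Lucas's theorem the coefficient on the left is congruent to $\binom{p\tau-1}{p\tau-\tau}\not\equiv0\pmod p$. Hence $b<p\tau$, that is, $\tau=P$.

Suppose $\tau>Q$. If $\tau+Q\le b$, the equations for $(i,j)=(\tau,Q)$ and $(Q,\tau)$ have the same right side, and $y_Q=0$. So $\binom{a+\tau+Q}{Q}y_\tau=0$, contrary to (\ref{valeq}) for $a+\tau$. Hence $b<\tau+Q$, which means that $\tau=P$ and $b$ is pointed.

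Thus either $\tau=\min(P,Q)$, or $b$ is pointed and $\tau=P$. The solution space therefore has dimension at most $1$ if $b$ is not pointed, and at most $2$ if it is. In the pointed case $\pi$ is a solution. Indeed, $p$ divides $\binom Pi$ for $0<i<P$, and by (\ref{valeq}) for $a+P$ it divides $\binom{a+P+j}{j}$ for $1\le j\le b-P<Q$. Finally, $\sigma_Q\ne0$ by (\ref{valeq}), so $\sigma$ and $\pi$ are independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{twocolth}]
By Proposition~\ref{redprop} and Lemma~\ref{designlem}, it suffices to show that $b$ is an obstruction if and only if some nonzero solution of (\ref{seqeq}) is killed by $\rho_j$ for all $j\in W_b$. By (\ref{vandeq}), $\sigma$ is such a solution exactly when $\Delta_b=0$ in $\F$. This settles the case in which $b$ is not pointed.

Let $b$ be pointed. Then $p\nmid D_b$. Since $b<2P$, we have $\rho_j(\pi)=0$ for $j<P$ and $\rho_j(\pi)=(-1)^P$ for $P\le j\le b$. As $W_b$ is an interval, there are three cases.

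If all elements of $W_b$ are less than $P$, then $\pi$ is the desired solution.

Suppose $W_b\subseteq\{P,\dots,b\}$. For $P<j\le b$ we have $Q\nmid j$ and $Q\mid a+1$, so
\[
D_b\big(\rho_j(\sigma)-\rho_{j-1}(\sigma)\big)=(-1)^j\binom{a+1}{j}=0\quad\text{in }\F .
\]
Hence the forms $\rho_j$, $j\in W_b$, all agree on the two-dimensional solution space, and they have a nonzero common zero.

Suppose $P-1,P\in W_b$. Since $P\nmid a+1$, Lucas's theorem gives $p\mid\binom a{P-1}$, so $\rho_{P-1}(\sigma)\ne0$. Also $\rho_{P-1}(\pi)=0$ and $\rho_P(\pi)\ne0$. So no nonzero solution is killed by both forms. In this case $\Delta_b\ne0$ in $\F$, and $b$ is not an obstruction.
\end{proof}

We first recover the two-column case of the results of \cite{FHW,MMS}, which is needed in Section~\ref{zerosec}.

\begin{corollary}\label{zerocor}
In characteristic $0$, the exchange number $k$ presents $S^{2^m1^{n-m}}$ unless $k=m=n\ge2$.
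\end{corollary}

\begin{proof}
Suppose $\Delta_b=0$, and let $j=\min(b,k)\ge1$. Then $(-1)^j\binom aj=1$, so $j=a$ is even. Since $j\le b\le a$, we get $j=b$ and $n=m\ge2$. If $k<m$, then $j-1\in W_b$ as well, which is impossible because $(-1)^{a-1}\binom{a}{a-1}=-a\neq1$.
\end{proof}

A rational number is a \emph{$p$-adic unit} if it is nonzero and has $\ord_p$ equal to $0$.

\begin{corollary}\label{pcor}
Let $\lambda=2^m1^{n-m}$ and $d=n-m$.
\begin{enumerate}
\item[(a)] In characteristic $p$, we have $M^\lambda/G^{\lambda,\max}\cong S^\lambda$ if and only if
\[
\theta_b:=\frac{b}{d+b+1}\left(1-(-1)^b\binom{d+b}{b}\right)
\]
is a $p$-adic unit for every $b\in[m]$.
\item[(b)] In characteristic $p>m$, an exchange number $k<m$ presents $S^\lambda$ if and only if $\frac1{n+1}\left(1-(-1)^k\binom nk\right)$ is a $p$-adic unit.
\item[(c)] Over $\Z$, the exchange number $k$ presents $S^\lambda$ if and only if $m=1$ or $(n,m,k)=(3,2,2)$.
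\end{enumerate}
\end{corollary}

The second factor of $\theta_b$ is the eigenvalue $w_{m-b}$ computed in \cite{FHW}.

\begin{proof}
(a) Here $W_b=\{b\}$, so every pointed $b$ is an obstruction. Let $P_0$ be the largest power of $p$ with $P_0\le m$. If $P_0\nmid d+1$, then $b=P_0$ is pointed and $\theta_b$ is not a unit, so both conditions fail. Assume therefore that $P_0\mid d+1$.

If $P_0\nmid b$, then $Q$ is the largest power of $p$ dividing $b$. It follows that $b$ is not pointed and that $p$ divides $\binom{d+b}{b}=\frac{d+1}{b}\binom{d+b}{b-1}$. So $\Delta_b$ and $\theta_b$ are both units. If $P_0\mid b$, then $P=P_0\le Q$, so $b$ is not pointed. Moreover $\ord_pD_b=\ord_p(Q/P)=\ord_p((d+b+1)/b)$, so $\Delta_b$ is a unit if and only if $\theta_b$ is.

(b) Here $P=1$, so no $b$ is pointed and $\ord_pD_b=\ord_p(a+1)$. Since $W_m=\{k\}$, the stated condition says that $m$ is not an obstruction. Let $b<m$ and $j=\min(b,k)$, so that $j-1,j\in W_b$. If $p\mid\Delta_b$, then $pQ$ divides both $1-(-1)^{j-1}\binom a{j-1}$ and $1-(-1)^j\binom aj$. Thus $p\nmid\binom a{j-1}$, while $pQ$ divides $\binom{a+1}{j}=\frac{a+1}{j}\binom a{j-1}$. This is impossible.

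(c) As $S^\lambda$ is a free abelian group, $M^\lambda/G^{\lambda,k}\cong S^\lambda\oplus G^\lambda/G^{\lambda,k}$ as abelian groups. So $k$ presents $S^\lambda$ over $\Z$ if and only if it does so over every $\F_p$. For $k=m$, part (a) gives the result, since $\theta_1=1$, $\theta_2=-d$, and $\theta_3=3$ when $d=1$.

Suppose that some $k<m$ presents $S^\lambda$ over $\Z$. Then $\Delta_m=1$ and $D_m\le n+1$, so $\binom nk\le n+2$. Hence $k=1$, or $(n,k)=(4,2)$, or $k+1=m=n$. Moreover, there is no prime power $b$ with $k<b\le m$. Otherwise $(0,\dots,0,1)$ would solve (\ref{seqeq}) in the corresponding characteristic and be killed by $\rho_j$ for all $j\le k$, contrary to Proposition~\ref{redprop}. This leaves only $k+1=m=n\ge5$. But then for $p=2$ and $b=5$ we have $P=4$, $Q=2$ and $3\notin W_5$, so $5$ is an obstruction.
\end{proof}

\section{The proof of Theorem~\ref{mainth}: reduction to rectangles}\label{zerosec}

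In this section $\F$ has characteristic $0$. All the modules involved are defined over $\mathbb Q$, so we may take $\F=\C$.

Let $I$ be a block consisting of $q$ columns of length $l$. For a partition $\kappa=(\kappa_1,\dots,\kappa_q)$, with zero parts allowed, define
\[
m_I(\kappa)=\begin{cases}
\langle h_q[e_l],s_{\kappa^*}\rangle&\text{if $I$ is symmetric},\\
1&\text{if $I$ is not symmetric and }\kappa=(l^q),\\
0&\text{otherwise}.
\end{cases}
\]
The first line is the coefficient of the Schur function $s_{\kappa^*}$ in the plethysm $h_q[e_l]$; see \cite[Section I.8]{Mac}. In all cases $m_I(\kappa)=0$ unless $|\kappa|=ql$. For a partition $\nu=(\nu_1,\dots,\nu_r)$, again with zero parts allowed, let $\nu^I=(\nu_c)_{c\in I}$.

\begin{theorem}\label{decompth}
As $\sg_N$-modules,
\[
M^\lambda/G^{\lambda,\bk}\ \cong\ \bigoplus_{\nu}\Big(\prod_{I}m_I(\nu^I)\Big)\,S^{\nu^*},
\]
where $\nu$ runs over the partitions of $N$ with at most $r$ parts and $I$ runs over the blocks of $\lambda$.
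\end{theorem}

\noindent\textbf{Example:} Take maximal exchange numbers. For a block of two columns of length $3$, the partitions $\kappa$ that occur are $(3,3)$ and $(5,1)$. So for $\lambda^*=(3,3,1)$ the quotient is $S^\lambda\oplus S^{(5,1,1)^*}$. For $\lambda^*=(3,3,2)$ it is $S^\lambda$, because $(5,1,2)$ is not a partition.

\begin{proof}[Proof of Theorem~\ref{decompth}]
Let $\varepsilon_1,\dots,\varepsilon_r$ be the standard basis of $\C^r$. Identify $f\in X^\lambda$ with $\sum_\chi f(\chi)\,\varepsilon_{\chi(1)}\otimes\dots\otimes\varepsilon_{\chi(N)}$. Then $X^\lambda$ is the weight space of weight $\lambda^*$ in the $GL_r$-module $(\C^r)^{\otimes N}$. Let $E_{ij}\in\mathfrak{gl}_r$ be the matrix units, and let $w_c\in GL_r$ be the permutation matrix of $(c,c+1)$.

For $j\geq1$, the coefficients of $E_{c,c+1}^jf/j!$ are the numbers $\Phi_{f'}(x^J)$, where $f'$ is a $c$-slice of $f$ and $|J|=l_{c+1}-j$. So $E_{c,c+1}f=0$ if and only if $\Phi_{f'}=0$ for all $c$-slices $f'$. By Lemma~\ref{duallem} and Corollary~\ref{zerocor}, the annihilator of $G^{\lambda,\bk}$ in $X^\lambda$ is therefore defined by the equations
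\begin{equation}\label{gleq}
E_{c,c+1}f=0\quad\text{if $c$ is not a swap},\qquad w_cf=(-1)^{l_c}f\quad\text{if $c$ is a swap}.
\end{equation}
Schur--Weyl duality gives $(\C^r)^{\otimes N}\cong\bigoplus_\nu V_\nu\otimes S^\nu$, where $V_\nu$ is the irreducible $GL_r$-module of highest weight $\nu$. Let $A_\nu$ be the space of vectors of weight $\lambda^*$ in $V_\nu$ that satisfy (\ref{gleq}). The annihilator is $\bigoplus_\nu A_\nu\otimes S^\nu$. Taking the sign twist into account, we see that $S^{\nu^*}$ has multiplicity $\dim A_\nu$ in $M^\lambda/G^{\lambda,\bk}$.

Let $0\ne z\in A_\nu$, and let $c$ and $c+1$ lie in the same block. If $c$ is not a swap, then $z$ is a highest weight vector of weight $(l_c,l_c)$ for the copy of $GL_2$ in positions $c,c+1$. So it spans a copy of $\det^{l_c}$. Hence $w_cz=(-1)^{l_c}z$ whether or not $c$ is a swap. The line $\C z$ is thus stable under the group $H$ of permutation matrices that preserve every block. It follows that
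\begin{equation}\label{conjeq}
E_{ij}z=0\quad\Longrightarrow\quad E_{w(i),w(j)}z=0\quad\text{for all }w\in H .
\end{equation}

If $c$ and $c+1$ lie in different blocks, then $c$ is not a swap. By (\ref{conjeq}), $E_{ij}z=0$ whenever $j$ lies in the block immediately after that of $i$. These $E_{ij}$ generate the Lie algebra $\mathfrak n$ of strictly block upper triangular matrices, so $\mathfrak nz=0$. By highest weight theory, the subspace of $V_\nu$ killed by $\mathfrak n$ is the irreducible module $\bigotimes_IV_{\nu^I}$ for $\prod_IGL_{|I|}$. On this subspace the equations (\ref{gleq}) that link different blocks hold automatically, and each of the others involves only one tensor factor. Therefore
\[
A_\nu\cong\bigotimes_IA^I_{\nu^I},
\]
where $A^I_\kappa\subseteq V_\kappa$ is the space defined like $A_\nu$, but for the rectangle formed by $I$ with its own exchange numbers.

It remains to show that $\dim A^I_\kappa=m_I(\kappa)$. Let $I$ have $q$ columns of length $l$. If $I$ is symmetric, the quotient for the rectangle is obtained by making its columns unordered. This quotient is the composition product of the trivial representation of $\sg_q$ with the sign representation of $\sg_l$, whose Frobenius characteristic is $h_q[e_l]$. So $\dim A^I_\kappa=m_I(\kappa)$ by the multiplicity statement above. If $I$ is not symmetric, then either $q=1$ or some $c$ inside $I$ is not a swap. By (\ref{conjeq}), every vector of $A^I_\kappa$ is then killed by all $E_{ij}$ with $i\ne j$. So $A^I_\kappa=0$ unless $\kappa=(l^q)$.

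For $\kappa=(l^q)$ we have $V_\kappa=\det^l$, which satisfies (\ref{gleq}). Hence $\dim A^I_{(l^q)}=1$ for every block, and the proof is complete.
\end{proof}

The description of plethysm coefficients through the action of $\sg_q$ on the weight space $(l^q)$ is classical; see Gay \cite{Ga}. We use it to locate the constituents of $h_q[e_l]$ that are closest to the rectangle.

\begin{lemma}\label{gaplem}
Let $I$ be a symmetric block with $q$ columns of length $l$.
\begin{enumerate}
\item[(a)] If $m_I(\kappa)\ne0$ and $\kappa\ne(l^q)$, then $\kappa_1\ge l+2$ and $\kappa_q\le l-2$.
\item[(b)] If $l\ge2$, then $m_I(l+2,l^{q-2},l-2)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $0\ne z\in A^I_\kappa$, and suppose that $\kappa_1\le l+1$ or $\kappa_q\ge l-1$. The entries of every weight of $V_\kappa$ lie between $\kappa_q$ and $\kappa_1$, so $E_{c,c+1}^2z=0$ for each $c$. For the copy of $GL_2$ in positions $c,c+1$, the vector $z$ therefore lies in a sum of copies of $\det^l$ and $\det^{l-1}\otimes\Sym^2\C^2$. On the weight space $(l,l)$ of the latter, $w_c$ acts by $(-1)^{l-1}$. Since $w_cz=(-1)^lz$, only copies of $\det^l$ are involved. Thus $E_{c,c+1}z=0$ for all $c$, and $\kappa=(l^q)$.

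(b) Let $U=\C^q$ and $V=V_{(2,0,\dots,0,-2)}$, so that $V_{(l+2,l^{q-2},l-2)}=\det^l\otimes V$. The multiplicity in question is the dimension of the space of $\sg_q$-invariant vectors of weight $0$ in $V$. By Pieri's rule,
\[
\Sym^2U\otimes\Sym^2U^*\cong V\oplus(U\otimes U^*).
\]
The zero weight space on the left has a basis indexed by the $2$-element multisets on $[q]$, which $\sg_q$ permutes with two orbits. The zero weight space of $U\otimes U^*$ has a basis indexed by $[q]$, which is a single orbit. So the dimension is $2-1=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainth}]
In Theorem~\ref{decompth}, the term $\nu=\lambda^*$ contributes one copy of $S^\lambda$. We must decide when some other $\nu$ contributes.

Suppose that $\nu\ne\lambda^*$ contributes. For each block $I$, the average of the entries of $\nu^I$ is the column length of $I$. Some block $I$, with $q$ columns of length $l$, has $\nu^I\ne(l^q)$, and this block must be symmetric. By Lemma~\ref{gaplem}(a), $\nu^I$ begins with an entry at least $l+2$ and ends with an entry at most $l-2$. In particular, $l\ge2$. Since $\nu$ is weakly decreasing, taking averages shows that every earlier block has column length at least $l+2$ and every later block has column length at most $l-2$. So $\lambda$ has no column of length $l\pm1$.

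Conversely, suppose that a symmetric block has $q$ columns of length $l\ge2$ and that $\lambda$ has no column of length $l\pm1$. Replacing $(l^q)$ by $(l+2,l^{q-2},l-2)$ in $\lambda^*$ gives a partition $\nu\neq\lambda^*$, and $\nu$ contributes by Lemma~\ref{gaplem}(b).
\end{proof}

Corollary~\ref{maxcor} follows, since for the maximal choice every block with at least two columns is symmetric. For that choice, permuting a column of $t$ changes $g^t_{c,k_c}$ only by a sign. So, as in \cite{FHW}, one may restrict $t$ to tableaux with increasing columns.

\section{More than two columns in positive characteristic}\label{psec}

Theorem~\ref{twocolth} has the following consequences for arbitrary shapes. Put $\delta_j=l_j-l_{j+1}$ for $j\in[r]$, where $l_{r+1}=0$, and put $\delta_0=\infty$.

\begin{theorem}\label{generalth}
Let $\F$ be any field.
\begin{enumerate}
\item[(a)] If none of the triples $(l_c,l_{c+1},k_c)$ has an obstruction, then $\bk$ presents $S^\lambda$.
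\item[(b)] If some triple $(l_c,l_{c+1},k_c)$ has an obstruction $b\le\min(\delta_{c-1},\delta_{c+1})$, then $\bk$ does not present $S^\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $f$ annihilate $G^{\lambda,\bk}$. By Lemma~\ref{duallem} and Theorem~\ref{twocolth}, $\Phi$ vanishes for every slice of $f$. Hence $f$ annihilates $G^\lambda$.

(b) By the proof of Theorem~\ref{twocolth}, there is a design $\gamma\in X(\delta_c+b,b)$ as in Proposition~\ref{redprop}. Let $\Omega$ be its ground set. Identify $X^\lambda$ with a weight space of $(\F^r)^{\otimes N}$ as before, and view
\[
\eta_j=\varepsilon_1\wedge\dots\wedge\varepsilon_j,\qquad \eta'=\varepsilon_1\wedge\dots\wedge\varepsilon_{c-1}\wedge\varepsilon_{c+1}
\]
as signed sums of pure tensors. For $B\subseteq\Omega$, let $\xi_B$ be the tensor product over $i\in\Omega$ of $\eta'$ for $i\in B$ and $\eta_c$ for $i\notin B$. For $j\in[r]$, put $d_j=0$ if $j=c$, put $d_j=\delta_j-b\geq0$ if $j=c\pm1$, and put $d_j=\delta_j$ otherwise. Then
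\[
f=\Big(\sum_B\gamma(B)\,\xi_B\Big)\otimes\bigotimes_{j=1}^r\eta_j^{\otimes d_j}
\]
has weight $\lambda^*$, so it lies in $X^\lambda$.

Let $j\ne c$. Every wedge above that contains $\varepsilon_{j+1}$ also contains $\varepsilon_j$. So the $j$-slices of $f$ are linear combinations of polytabloids, and $\Phi$ vanishes for them by (\ref{prodeq}). Each $c$-slice of $f$ is either $0$ or $\pm\gamma\otimes\omega^{\otimes(l_{c+1}-b)}$, and the latter occurs. By Proposition~\ref{redprop} and Lemma~\ref{duallem}, $f$ annihilates $G^{\lambda,\bk}$ but not $G^\lambda$.
\end{proof}

\medskip\noindent\textit{Final Remarks.} Neither part of Theorem~\ref{generalth} has a converse. For $\lambda^*=(2,2,1)$ and $\bk=(2,1)$, the only obstruction is $b=2$ at $c=1$, in every characteristic, and it exceeds $\delta_2=1$. We saw in Section~\ref{intro} that $\bk$ presents $S^\lambda$ exactly when the characteristic is not $2$. The classification for three or more columns in positive characteristic remains open.

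When $k=m$, the two-column relation matrix is, up to the signs of rows and columns, the identity minus $(-1)^m$ times the adjacency matrix of a Kneser graph. Corollary~\ref{pcor}(a) thus identifies the primes that divide the torsion of its cokernel when $n>m$. It would be interesting to find the full Smith normal form; see \cite{Du} for related computations.

\begin{thebibliography}{99}

\bibitem{BF} S. Brauner and T. Friedmann, \emph{A simplified presentation of Specht modules}, J. Pure Appl. Algebra \textbf{226} (2022); arXiv:1803.10918.

\bibitem{DG} S. Donkin and H. Geranios, \emph{First degree cohomology of Specht modules and extensions of symmetric powers}, Adv. Math. \textbf{345} (2019); arXiv:1704.02417.

\bibitem{Du} J. E. Ducey, L. Engelthaler, J. Gathje, B. Jones, I. Pfaff and J. Plute, \emph{Integer diagonal forms for subset intersection relations}, arXiv:2310.09227.

\bibitem{Fr} T. Friedmann, \emph{The construction of a class of presentations for Specht modules}, Electron. J. Combin. \textbf{32}(1) (2025), P1.46.

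\bibitem{FHSW} T. Friedmann, P. Hanlon, R. P. Stanley and M. L. Wachs, \emph{On a generalization of Lie$(k)$: a CataLAnKe theorem}, Adv. Math. \textbf{380} (2021); arXiv:1710.00376.

\bibitem{FHW} T. Friedmann, P. Hanlon and M. L. Wachs, \emph{A new presentation for Specht modules with distinct parts}, Electron. J. Combin. \textbf{31}(4) (2024), P4.41. Theorem numbers refer to arXiv:2307.00587.

\bibitem{Fu} W. Fulton, \emph{Young Tableaux}, London Math. Soc. Student Texts 35, Cambridge University Press, 1997.

\bibitem{Ga} D. A. Gay, \emph{Characters of the Weyl group of $SU(n)$ on zero weight spaces and centralizers of permutation representations}, Rocky Mountain J. Math. \textbf{6} (1976), 449--455.

\bibitem{GJ} J. E. Graver and W. B. Jurkat, \emph{The module structure of integral designs}, J. Combin. Theory Ser. A \textbf{15} (1973), 75--90.

\bibitem{Ja} G. D. James, \emph{The Representation Theory of the Symmetric Groups}, Lecture Notes in Math. 682, Springer, 1978.

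\bibitem{Jo} L. Jolliffe, \emph{A combinatorial approach to first degree cohomology of Specht modules}, arXiv:2010.09796.

\bibitem{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{MMS} M. Maliakas, M. Metzaki and D.-D. Stergiopoulou, \emph{Presentations of Schur and Specht modules in characteristic zero}, arXiv:2312.05478.

\bibitem{Wi} R. M. Wilson, \emph{The necessary conditions for $t$-designs are sufficient for something}, Utilitas Math. \textbf{4} (1973), 207--215.

\end{thebibliography}

\end{document}
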